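\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\calclayout
\renewcommand{\arraystretch}{1.25}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Par}[Thm]{}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Not}{Notation}
\numberwithin{equation}{Thm}

\newcommand*{\mf}{\mathbf}
\newcommand*{\dt}{\mathsf}
\newcommand*{\KK}{\mathbb K}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Qlbar}{\overline{\mathbb Q}_\ell}
\newcommand*{\jj}{\mathfrak j}
\newcommand*{\cC}{\mathcal C}
\newcommand*{\cE}{\mathcal E}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cL}{\mathcal L}
\newcommand*{\cM}{\mathcal M}
\newcommand*{\cN}{\mathcal N}
\newcommand*{\cO}{\mathcal O}
\newcommand*{\scD}{\mathscr D}
\newcommand*{\scW}{\mathscr W}
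\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}

\title[Generalised Springer correspondence modulo $p$]{On the generalised Springer correspondence and reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the generalised Springer correspondence in characteristic $p$, good or bad, is obtained by reduction modulo $p$ from the correspondences for centralisers of $p$-elements in characteristic zero. One rule, valid for all types and all blocks, gives the unipotent class and the local system attached to a character of a relative Weyl group. In particular, every irreducible equivariant local system on a unipotent class lifts to characteristic zero. The theorem of Hetz on type $\dt E_8$ in characteristic $3$ is a special case, and its proof now needs no computer.
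\end{abstract}

\maketitle

\section{Introduction}

Let $\mf G$ be a simple, simply connected algebraic group over $k=\overline{\mathbb F}_p$, and let $\cN_{\mf G}$ be the finite set of irreducible equivariant local systems on its unipotent classes. Lusztig \cite{LuIC} divided $\cN_{\mf G}$ into blocks. Each block comes from a cuspidal pair on a Levi subgroup $\mf L$, and is parametrised as $\phi\mapsto(\cO_\phi,\cE_\phi)$ by the irreducible characters of $\scW=N_{\mf G}(\mf L)/\mf L$. This generalised Springer correspondence is the input for the algorithm in \cite[\S24]{LuCS}, and hence for the recent work on character values and generalised Green functions in \cite{HetzVal}, \cite{LubSho}.

Its explicit form was found block by block, with separate answers for the bad primes \cite{LuIC}, \cite{LuSp}, \cite{Sp}. The main tool, the restriction formula \cite[8.3]{LuIC}, compares $\scW$ with its parabolic subgroups, and these do not separate the two characters of degree $2$ of $W(\dt G_2)$. Lusztig \cite{LuGen} closed the resulting gap in type $\dt E_6$ by studying a Springer fibre. Hetz \cite{Hetz} closed it in type $\dt E_8$ for $p=3$, by evaluating a character formula for $\dt E_8(3^f)$ with the help of {\sffamily CHEVIE}.

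Here we prove one statement which covers all types, blocks and primes. Let $G$ be the group of the same type over $\overline{\mathbb Q}_p$. To a block of $\mf G$ we attach a set $S$ of elements of $p$-power order in $G$ and, for each $s\in S$, a block of the centraliser $C_G(s)$. The relative Weyl group $\scW_s$ of the latter is a reflection subgroup of $\scW$, which need not be parabolic. Each $\psi\in\Irr(\scW_s)$ thus determines a conjugacy class $\cC_{s,\psi}$ of $G$ with a local system $\cF_{s,\psi}$. We show that taking nearby cycles corresponds to inducing characters from $\scW_s$ to $\scW$ (Theorem~\ref{Spec}). The main result (Theorem~\ref{Main}) says that
\[\dim\cO_\phi=\min\bigl\{\dim\cC_{s,\psi}\;\big|\;s\in S,\ \psi\text{ a constituent of }\phi|_{\scW_s}\bigr\},\]
that $\cO_\phi$ is the reduction modulo $p$ of any class attaining the minimum, and that $\cE_\phi$ is the reduction of $\cF_{s,\psi}$ for a suitable such class. So the correspondence in bad characteristic is determined by characteristic zero. Moreover, every element of $\cN_{\mf G}$ lifts to a conjugacy class of the same dimension in characteristic zero.

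The closest earlier results are due to Lusztig. For the trivial local systems, he showed that the Springer characters in characteristic $p$ arise by truncated induction from characteristic zero \cite{LuUni}, \cite{LuConj}; we use this. In \cite{LuWeight} he described the blocks in characteristic zero by weighted affine Weyl groups, through an extremum of the same kind as ours. In \cite{LuStrata} he used the known correspondences in all characteristics to attach strata to unipotent character sheaves. Nearby cycles were used by Mirkovi\'c \cite[\S7]{Mir} to study induction on Lie algebras.

Theorem~\ref{Spec} needs no case distinction once the cuspidal pair has been lifted. The dimension of that lift, and the fact that the minimum above is attained, do depend on the classification. For exceptional groups we use Spaltenstein's tables, but not the entries decided in \cite{LuGen} and \cite{Hetz}.

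Section~\ref{SecPrelim} fixes the setting, and Section~\ref{SecCusp} lifts the cuspidal pairs. In Section~\ref{SecSpec} we compute the nearby cycles and state the main theorem. Section~\ref{SecE8} deduces the results of Lusztig and Hetz, and Section~\ref{SecPf} contains the proof of the main theorem.

\begin{Not}
Let $\KK=\overline{\mathbb Q}_p$, with valuation ring $R$ and residue field $k$. Sheaves have coefficients in $\Qlbar$, where $\ell\neq p$. Let $G_R$ be a split reductive group over $R$, with a split maximal torus and a Borel subgroup $T_R\subseteq B_R$, and with Weyl group $\mf W$. Generic fibres are written $G,T,\dots$ and special fibres $\mf G,\mf T,\dots$. Unless stated otherwise, $G$ is simple and simply connected, so that $G(s):=C_G(s)$ is connected for $s\in T$. A \emph{$p$-element} is an element of $p$-power order. An element of finite order in $T$ is an $R$-point, and it reduces to $1$ exactly when it is a $p$-element.

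For a conjugacy class $\cC$ of a connected reductive group $H$, we put
\[d(\cC):=\tfrac12(\dim H-\operatorname{rank}H-\dim\cC).\]
The semisimple part of $h\in H$ is $h_{\mathrm{ss}}$. For an irreducible character $\phi$ of a Weyl group, $b_\phi$ is the least degree in which $\phi$ occurs in the symmetric algebra of the reflection representation. The characters of $W(\dt B_m)$ are labelled by bipartitions $(\alpha,\beta)$, the trivial one by $((m),\varnothing)$, and $[\alpha,\beta]$ is the restriction to $W(\dt D_m)$.
\end{Not}

\section{The generalised Springer correspondence and nearby cycles}\label{SecPrelim}

\begin{Par}\label{GSC}
Let $H$ be connected reductive over $k$ or $\KK$. A \emph{pair} $(\cC,\cF)$ consists of a conjugacy class of $H$ and an irreducible equivariant local system on it. We write $I(\cC,\cF)$ for the perverse sheaf $\IC(\overline\cC,\cF)[\dim\cC]$. Let $\cN_H$ be the set of pairs with $\cC$ unipotent. Let $\cM_H$ be the set of conjugacy classes of triples $\jj=(L,\cO_0,\cE_0)$, where $L$ is a Levi subgroup and $(\cO_0,\cE_0)\in\cN_L$ is cuspidal.

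Fix $\jj$, and put $Z=Z(L)^\circ$ and $\scW=N_H(L)/L$. Let $K_\jj$ be the complex induced from $I(\cO_0,\cE_0)$ spread out along $Z$. By \cite[3.4, 6.5, 9.2]{LuIC}, the group $\scW$ stabilises $(\cO_0,\cE_0)$ and acts on $K_\jj$ by operators $\theta_w$. Restriction to the unipotent variety gives
\begin{equation}\label{Decomp}
\ind_L^HI(\cO_0,\cE_0)\cong\bigoplus_{\phi\in\Irr(\scW)}V_\phi\otimes I_\phi,\qquad I_\phi=I(\cO_\phi,\cE_\phi),
\end{equation}
where $V_\phi$ affords $\phi$. This defines the correspondence. We put $d(\phi):=d(\cO_\phi)$. By \cite[9.2, 9.5]{LuIC}, the sign character belongs to the class containing $\cO_0$, and
\begin{equation}\label{Norm}
d(\phi)\geqslant d(\cO_0),\quad\text{with equality only for }\phi=1,\text{ where it holds}.
\end{equation}
Here $d(\cO_0)$ is computed in $L$.

The block for which $L$ is a maximal torus is called \emph{principal}. It contains all pairs $(\cO,\Qlbar)$. The corresponding character $\rho_\cO$ has $b$-invariant $d(\cO)$ and occurs only once in that degree. If a character $\psi$ of a reflection subgroup occurs only once in degree $b_\psi$, then $\Ind\psi$ is the sum of an irreducible character $j(\psi)$ with the same $b$-invariant and of characters with larger $b$-invariant \cite[3.2]{LSind}.
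\end{Par}

\begin{Par}\label{Nearby}
Let $X_R$ be separated and of finite presentation over $R$, and let $\iota$ be the inclusion of the generic fibre. By \cite[Theorems 1.7, 1.9]{HS}, restriction is an equivalence from the universally locally acyclic (ULA) complexes on $X_R$ to the constructible complexes on the generic fibre, with inverse $R\iota_*$. The nearby cycles $\Psi(A)$ are the special fibre of $R\iota_*A$. The functor $\Psi$ preserves perversity. It commutes with duality, external products, smooth inverse images and proper direct images, hence also with parabolic induction.

If $A$ is a simple equivariant perverse sheaf on $G$, then $R\iota_*A$ is equivariant and has only scalar endomorphisms. Consequently:
\begin{equation}\label{Central}
\text{a central }R\text{-point acts on }A\text{ and on }\Psi(A)\text{ by the same scalar.}
\end{equation}
\end{Par}

\begin{Par}\label{Red}
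Let $(\cC,\cF)$ be a pair for $G$ such that the semisimple parts in $\cC$ are $p$-elements. The closure of $\cC$ in $G_R$ is flat. So its special fibre $\cC^\flat$ is a union of unipotent classes, of pure dimension $\dim\cC$. It contains the support of $\Psi(I(\cC,\cF))$. In degree $-\dim\cC$, the cohomology sheaf of this complex is the restriction to $\mf G$ of the ordinary direct image of $\cF$ under $\cC\to G_R$.

We shall see in Corollary~\ref{Bound} that $\cC^\flat$ is the closure of a single class $\red\cC$. The restriction of that direct image to $\red\cC$ is an equivariant local system $\red\cF$, possibly zero or reducible. We call these the \emph{reductions} of $\cC$ and $\cF$.
\end{Par}

\section{Lifting cuspidal pairs}\label{SecCusp}

Lusztig's classification of character sheaves is independent of the characteristic. We need to know that $\Psi$ realises this independence, and we include a proof. A \emph{Kummer system} will mean a local system of rank one on $T_R$, of finite order prime to $p$.

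\begin{Lm}\label{CS}
Let $G_R$ be any split reductive group. Then $\Psi$ induces a bijection from the character sheaves on $G$ which belong to a Kummer system to the character sheaves on $\mf G$. This bijection and its inverse preserve the Kummer system and cuspidality.
\end{Lm}

\begin{proof}
For a scheme over $R$, let $\Gamma_c$ denote direct image with compact support to $\Spec R$. The constant complexes on $\Spec R$ are stable under cones and direct summands.

\emph{Step 1.} For $w\in\mf W$ and a Kummer system $\cL$, let $\Delta_{w,\cL}$ be the inverse image of $\cL$ on $B_R\dot wB_R$, extended by zero. Let $\scD$ be the thick subcategory generated by these sheaves. Its objects have constant restriction to each section $\dot w$, and it is stable under inversion on $G_R$.

It is also stable under the convolution $*$ with compact support. Indeed, if the lengths add, then $\Delta_{w,\cL}*\Delta_{w',\cL'}$ is zero or $\Delta_{ww',\cL}\otimes\Gamma_c(B_R)$, and the latter occurs for one choice of $\cL'$. This reduces us to the case where $w=w'$ is a simple reflection. Modulo $B_R$, the fibres of the multiplication map are then $\mathbb A^1$ and $\mathbb G_m$. They carry local systems of rank one and of order prime to $p$, whose cohomology is constant over $R$.

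\emph{Step 2.} The character sheaves belonging to $\cL$ are the simple summands, up to shift, of the semisimple complexes $\bar K^{\cL}_{\mathbf s}$ of \cite[2.6--2.9, 2.17]{LuCS}. These are defined over $R$. Each is a proper direct image of a tame local system, extended by zero across a relative normal crossings divisor in a smooth scheme. So they are ULA \cite[XIII, 2.1.11]{SGA7}.

By construction, $\bar K^{\cL}_{\mathbf s}$ is the direct image under $G_R\times^{B_R}G_R\to G_R$, $(x,g)\mapsto xgx^{-1}$, of the complex defined by some $F$ on $G_R$. This $F$ is a direct image from $P_{s_1}\times^B\dots\times^BP_{s_r}$, where the $P_{s_i}$ are minimal parabolic subgroups. It is equivariant for left translation by $B_R$, twisted by a Kummer system, and it lies in $\scD$ by Step 1.

We claim that $\Gamma_c(G_R,\bar K\otimes\bar K')$ is constant for any two such complexes. It is the cohomology of a complex on $G_R\times(G_R/B_R)^2$. Cut each $G_R$-orbit in $(G_R/B_R)^2$ into the affine spaces given by the Bruhat cell of the first coordinate. Over such an affine space, conjugation trivialises the family. So it suffices to show, for $y\in\mf W$, that
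\[C_y:=\Gamma_c\bigl(G_R,\,F\otimes c_y^*F'\bigr),\qquad c_y(g)=\dot y^{-1}g\dot y,\]
is constant.

Let $F^\vee$ be the inverse image of $F$ under inversion. The restriction of $F^\vee*\Delta_{y,\cL''}*F'$ to $\dot y$ is obtained by integrating $F(a)\otimes\Delta_{y,\cL''}(b)\otimes F'(b^{-1}a\dot y)$ over $(a,b)$. Write $b=b_1\dot yu$ with $b_1\in B_R$ and $u$ in the unipotent radical, and substitute $a=b_1a'$. If $\cL''$ is inverse to the twist of $F$, the result is $C_y\otimes\Gamma_c(B_R\dot yB_R)$. This is constant by Step 1, and the claim follows.

\emph{Step 3.} Let $A,A'$ be character sheaves on $G$ belonging to Kummer systems. The dual $DA'$ is another one. By \ref{Nearby}, $R\iota_*A$ is a summand of a shift of some $\bar K^{\cL}_{\mathbf s}$ over $R$. So $\Psi(A)$ is a direct sum of character sheaves belonging to $\cL$, and every character sheaf on $\mf G$ occurs in such a sum. By Step 2, the complex $\Gamma_c(R\iota_*A\otimes R\iota_*DA')$ is constant. Its two stalks in degree $0$ are dual to $\Hom(A,A')$ and to $\Hom(\Psi A,\Psi A')$. Hence $\Psi$ takes distinct simple objects to distinct simple objects, and we have the bijection.

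Finally, a character sheaf is non-cuspidal exactly when it is a summand of a complex induced from a character sheaf on a proper Levi subgroup. The two sheaves then belong to conjugate Kummer systems \cite[\S4, 11.2]{LuCS}. As $\Psi$ commutes with induction, the last assertion follows.
\end{proof}

If $s\in T$ and $(\cO,\cE)\in\cN_{G(s)}$, we write $(s\cO,\cE)$ for the corresponding pair for $G$. Its class has the same $d$-value as $\cO$.

\begin{Prop}\label{CuspLift}
Let $G$ be semisimple and simply connected, and let $(\cO_0,\cE_0)\in\cN_{\mf G}$ be cuspidal. There are a $p$-element $s_0\in T$ with $G(s_0)$ semisimple and a cuspidal pair $(\cO_1,\cE_1)\in\cN_{G(s_0)}$ such that
\[\Psi(I(s_0\cO_1,\cE_1))\cong I(\cO_0,\cE_0)\quad\text{and}\quad d(\cO_1)=d(\cO_0).\]
If $p$ is good, one can take $s_0=1$.
\end{Prop}

\begin{proof}
We may assume that $G$ is simple. By \cite[23.1]{LuCS} and \cite{LuClean}, $I(\cO_0,\cE_0)$ is a cuspidal character sheaf. So it is $\Psi(A)$ for a unique cuspidal character sheaf $A$ as in Lemma~\ref{CS}. By \cite[3.12]{LuCS} and \cite[\S2]{LuIC}, we have $A=I(s_0\cO_1,\cE_1)$, with $G(s_0)$ semisimple and $(\cO_1,\cE_1)$ cuspidal. Then $s_0$ has finite order. It reduces to $1$ because $\Psi(A)$ has unipotent support.

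Since $\Psi$ does not increase the dimension of a support, $d(\cO_1)\leqslant d(\cO_0)$. The central characters agree by \eqref{Central}. It remains to prove equality, and for this we use the classification in \cite[\S\S10--15]{LuIC}, \cite[\S\S20--23]{LuCS} and \cite{Sp}.

If $p$ is good, then a $p$-element with semisimple centraliser is central, and we can translate $A$ so that $s_0=1$. There is at most one cuspidal pair on a unipotent class with a given central character. Its dimension is the same in good characteristic and in characteristic zero.

If $p$ is bad and the central character is trivial, then $I(\cO_0,\cE_0)$ is a unipotent character sheaf. For each $d$, the number of cuspidal unipotent character sheaves supported on the closure of a class with that $d$-value is independent of the characteristic \cite[\S1]{LuStrata}. So the bijection of Lemma~\ref{CS}, which can only increase $d$, preserves it.

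There remain type $\dt E_6$ with $p=2$ and type $\dt E_7$ with $p=3$, for a fixed non-trivial central character. The cuspidal pairs in $\cN_{\mf G}$ have the $d$-values $3,0$ and $7,0,0$, respectively. The candidates for $A$ have the same values. One has $s_0=1$, and the others are regular, with $G(s_0)$ of type $\dt A_5+\dt A_1$, respectively $\dt A_5+\dt A_2$. Injectivity again gives equality.
\end{proof}

\begin{Par}\label{Types}
When $p$ is bad and the central character is trivial, the type of $G(s_0)$ can be read off from the list of cuspidal unipotent character sheaves in characteristic zero (\cite[\S20, 23.2]{LuCS}, \cite[3.2]{LuStrata}). Up to isogeny, the cases that we need are
\begin{gather*}
\mathrm{Sp}_{t(t+1)}\times\mathrm{Sp}_{t(t+1)}\subseteq\mathrm{Sp}_{2t(t+1)},\qquad
\mathrm{SO}_{t^2}\times\mathrm{SO}_{(t+1)^2}\subseteq\mathrm{SO}_{2t(t+1)+1},\\
\mathrm{SO}_{t^2}\times\mathrm{SO}_{t^2}\subseteq\mathrm{SO}_{2t^2}\ (t\text{ even}),\qquad
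3\dt A_2\subseteq\dt E_6,\qquad 2\dt A_3+\dt A_1\subseteq\dt E_7.
\end{gather*}
\end{Par}

\begin{Par}\label{Lifts}
Now let $\jj=(\mf L,\cO_0,\cE_0)\in\cM_{\mf G}$, with $\mf L$ the special fibre of a standard Levi subgroup $L_R$, and let $Z=Z(L)^\circ$. Apply Proposition~\ref{CuspLift} to the derived group $L'$ of $L$, which is simply connected. By \eqref{Central}, $Z\cap L'$ acts trivially on the lift. So $(\cO_1,\cE_1)$ is a cuspidal pair for $M:=C_L(s_0)$, and $Z(M)^\circ=Z$. We set
\[S_\jj:=\{s_0z\mid z\in Z\text{ a $p$-element}\}.\]
For every $s\in S_\jj$, the perverse sheaf $A_s:=I(s\cO_1,\cE_1)$ on $L$ satisfies $\Psi(A_s)\cong I(\cO_0,\cE_0)$. This is because translation by $z$ reduces to the identity.

The triple $(M,\cO_1,\cE_1)$ lies in $\cM_{G(s)}$. Its relative Weyl group $\scW_s:=N_{G(s)}(M)/M$ embeds in $N_G(L)/L=\scW$, as $L=C_G(Z)$. For $\psi\in\Irr(\scW_s)$, let $(\cO_\psi,\cE_\psi)\in\cN_{G(s)}$ be the pair attached to it in characteristic zero. We put
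\[(\cC_{s,\psi},\cF_{s,\psi}):=(s\cO_\psi,\cE_\psi),\qquad I_{s,\psi}:=I(\cC_{s,\psi},\cF_{s,\psi}),\qquad d_s(\psi):=d(\cO_\psi).\]
The symbols $I_\phi$, $\cO_\phi$, $\cE_\phi$, $d(\phi)$ with $\phi\in\Irr(\scW)$ will refer to characteristic $p$. For the principal block, $S_\jj$ consists of all $p$-elements of $T$.
\end{Par}

\section{Specialisation of the correspondence}\label{SecSpec}

\begin{Par}\label{Family}
To compare the actions of the relative Weyl groups, we keep the central parameter as a variable. Let $H$ be connected reductive, let $P=LU$ be a parabolic subgroup, and let $Z=Z(L)^\circ$. For an equivariant perverse sheaf $A$ on $L$, consider the map
\[H\times P\times Z\to L,\qquad(x,y,z)\mapsto\bar yz^{-1},\]
where $\bar y$ is the image of $y$ in $L$. The inverse image of $A[2\dim U]$ descends to $(H\times^PP)\times Z$. Let $\tilde K_H(A)$ be its direct image under the proper map $(x,y,z)\mapsto(xyx^{-1},z)$ to $H\times Z$. Its restriction to $H\times\{z\}$ is induced from the translate of $A$ by $z$.

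We use this for three triples $(H,A,\Gamma)$, where $\Gamma$ acts on $Z$:
\[(\mf G,\,I(\cO_0,\cE_0),\,\scW),\qquad(G(s),\,I(\cO_1,\cE_1),\,\scW_s),\qquad(G,\,A_s,\,\scW_s).\]
In the second one, the parabolic subgroup is $P\cap G(s)$, with Levi subgroup $M$.
\end{Par}

\begin{Lm}\label{Simple}
In all three cases, $\tilde K:=\tilde K_H(A)[\dim Z]$ is a simple perverse sheaf, and $(1\times w)^*\tilde K\cong\tilde K$ for $w\in\Gamma$. In the first two cases, any such isomorphism restricts on $H\times\{1\}$ to a non-zero multiple of $\theta_w$.
\end{Lm}

\begin{proof}
We treat the first two cases along with the third by putting $s=1$, $M=L$, and writing $(\cO_1,\cE_1)$ for the cuspidal pair. The restrictions of $\tilde K_H(A)$ to the fibres over $Z$ are perverse, by the dimension estimates in \cite[1.2]{LuIC}. The same holds for $\tilde K_H(DA)$. So $\tilde K$ is perverse, and is the intermediate extension of its restriction over any dense open subset of $Z$.

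Take the open subset of those $z$ with $C_H(sz)\subseteq L$. Over it, the proper map in \ref{Family} is injective on the support of the descended complex: the coset $xP$ is determined by the condition that $x^{-1}h_{\mathrm{ss}}x$ be $P$-conjugate to $sz$. Hence $\tilde K$ is simple. A dense open subset of its support is the image of
\[(x,v,z)\mapsto(xszvx^{-1},z)\qquad(x\in H,\ v\in\cO_1,\ z\in Z\text{ generic}),\]
and the local system there is induced by $\cE_1$. An element of $\Gamma$ has a representative which fixes $s$ and stabilises $(\cO_1,\cE_1)$. This gives the isomorphism, which is unique up to a scalar.

If $s=1$, the support of $\tilde K$ is finite over $H$, and the direct image of $\tilde K$ is $K_\jj$. Generically, this finite map is the Galois covering with group $\Gamma$ used in \cite[3.2--3.5]{LuIC}. There, $\theta_w$ is defined by an isomorphism covering the deck transformation $w$. The points of the support above the unipotent variety all have $z=1$, so the last assertion follows.
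\end{proof}

\begin{Thm}\label{Spec}
Let $\jj\in\cM_{\mf G}$, $s\in S_\jj$ and $\psi\in\Irr(\scW_s)$. Then
\[\Psi(I_{s,\psi})\cong\bigoplus_{\phi\in\Irr(\scW)}I_\phi^{\oplus\langle\Ind_{\scW_s}^{\scW}\psi,\,\phi\rangle}.\]
\end{Thm}

\begin{proof}
\emph{Step 1: passage to $G(s)$.} Let $Z_0=\{z\in Z\mid G(sz)\subseteq G(s)\}$. This is a $\scW_s$-stable open neighbourhood of $1$. Let $X\subseteq G(s)\times Z_0$ be the closed subset where $h_{\mathrm{ss}}$ is $G(s)$-conjugate to $z$. It contains the support of $\tilde K_{G(s)}(I(\cO_1,\cE_1))$ over $Z_0$. Define $\kappa\colon X\to G\times Z$ by $\kappa(h,z)=(sh,z)$.

Suppose that $xP$ contributes to the stalk of $\tilde K_G(A_s)$ at $\kappa(h,z)$. Changing $x$ within its coset, we may assume that $x^{-1}sh_{\mathrm{ss}}x=sz$. Then $x\in G(s)G(sz)=G(s)$ and $x^{-1}h_{\mathrm{ss}}x=z$. Moreover, the restriction of $A_s$ to $sM_{\mathrm{uni}}$ is a shift of $I(\cO_1,\cE_1)$. By proper base change we obtain, up to shift,
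\[\kappa^*\tilde K_G(A_s)\cong\tilde K_{G(s)}(I(\cO_1,\cE_1))|_X.\]

At $z=1$, the functor $\kappa^*$ is the usual equivalence. It goes from the equivariant perverse sheaves on the set of elements of $G$ with semisimple part conjugate to $s$, to those on $G(s)_{\mathrm{uni}}$. So \eqref{Decomp} for $G(s)$ gives an action $w\mapsto\theta^s_w$ of $\scW_s$ on $\ind_L^GA_s$, with
\[\ind_L^GA_s\cong\bigoplus_\psi V_\psi\otimes I_{s,\psi}.\]
For $w\in\scW_s$, choose an isomorphism $\tilde\theta_w\colon(1\times w)^*\tilde K_G(A_s)\to\tilde K_G(A_s)$. The map $\kappa$ commutes with $1\times w$. So Lemma~\ref{Simple} for $G(s)$ shows that $\tilde\theta_w$ restricts at $z=1$ to a non-zero multiple of $\theta^s_w$.

\emph{Step 2: passage to $\mf G$.} Carry out the construction of \ref{Family} over $R$, starting from $R\iota_*A_s$. The map $(x,y,z)\mapsto\bar yz^{-1}$ is smooth, and so is its restriction to $z=1$. Hence the resulting complex and its restriction to $z=1$ are both ULA. Their special fibres are $\tilde K_{\mf G}(I(\cO_0,\cE_0))$ and $\ind_{\mf L}^{\mf G}I(\cO_0,\cE_0)$.

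By \ref{Nearby}, $\tilde\theta_w$ extends uniquely over $R$, and $\Psi(\tilde\theta_w|_{z=1})=\Psi(\tilde\theta_w)|_{z=1}$. Lemma~\ref{Simple} for $\mf G$ now gives
\[\Psi(\theta^s_w)=\eta(w)\,\theta_w\qquad(w\in\scW_s)\]
for some non-zero scalars $\eta(w)$. Both $\theta^s$ and $\theta$ are group actions, so $\eta$ is a linear character of $\scW_s$. Taking isotypic components, we obtain the stated formula with $\psi\eta^{-1}$ in place of $\psi$ on the right.

\emph{Step 3: $\eta=1$.} By Step 2, $\Psi(I_{s,\eta})$ contains $I_1$. Hence
\[d_s(\eta)\leqslant d(1)=d(\cO_0)=d(\cO_1).\]
By \eqref{Norm} for $G(s)$, this forces $\eta=1$.
\end{proof}

\begin{Cor}\label{Bound}
{\rm(a)} Let $s\in T$ be a $p$-element, let $\cO$ be a unipotent class of $G(s)$, and let $\cC$ be the class of $G$ containing $s\cO$. Then $\cC^\flat$ is the closure of a single class $\red\cC$, and $\rho_{\red\cC}=j(\rho_\cO)$.

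{\rm(b)} Let $s\in S_\jj$, and let $\psi$ be a constituent of $\phi|_{\scW_s}$. Then $\cO_\phi$ lies in the closure of $\red\cC_{s,\psi}$. In particular $d(\phi)\geqslant d_s(\psi)$, with equality if and only if $\cO_\phi=\red\cC_{s,\psi}$.
\end{Cor}

\begin{proof}
(a) Let $\cO'$ be a class which is open in $\cC^\flat$. The direct image of $\Qlbar$ under $\cC\to G_R$ contains the constant sheaf on the closure of $\cC$. By \ref{Red} and Theorem~\ref{Spec} for the principal block, $I(\cO',\Qlbar)$ is a summand of $\Psi(I(\cC,\Qlbar))$, and $\rho_{\cO'}$ occurs in $\Ind\rho_\cO$. Both $\rho_{\cO'}$ and $\rho_\cO$ have $b$-invariant $d(\cC)$. So $\rho_{\cO'}=j(\rho_\cO)$, and this determines $\cO'$.

(b) By Theorem~\ref{Spec}, $I_\phi$ is a summand of $\Psi(I_{s,\psi})$, which is supported on $\cC_{s,\psi}^\flat$.
\end{proof}

Our main result is that these bounds are always attained, and that the local system lifts as well.

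\begin{Thm}\label{Main}
Let $\mf G$ be simple and simply connected, in any characteristic $p>0$. Let $\jj\in\cM_{\mf G}$ and $\phi\in\Irr(\scW)$. Consider all $(s,\psi)$ with $s\in S_\jj$ and $\psi$ an irreducible constituent of $\phi|_{\scW_s}$.
\begin{enumerate}
\item[(a)] There is an element $s_*\in S_\jj$ with $\scW_{s_*}=\scW$. For any such element, $I_\phi\cong\Psi(I_{s_*,\phi})$.
\item[(b)] We have $d(\phi)=\max_{(s,\psi)}d_s(\psi)$. Among the classes $\red\cC_{s,\psi}$ there is a smallest one for the closure order, and it is $\cO_\phi$.
\item[(c)] One can choose $(s,\psi)$ such that $d_s(\psi)=d(\phi)$ and $\Ind_{\scW_s}^{\scW}\psi-\phi$ is a sum of characters $\phi'$ with $d(\phi')>d(\phi)$. For any such choice,
\[(\cO_\phi,\cE_\phi)=(\red\cC_{s,\psi},\,\red\cF_{s,\psi}).\]
\end{enumerate}
\end{Thm}

By (b), the condition in (c) can be tested entirely in characteristic zero.

\section{Groups of type \texorpdfstring{$\dt E_8$}{E8} in characteristic 3}\label{SecE8}

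\begin{Par}\label{Diagram}
We first explain how to find elements of $S_\jj$ for an exceptional group. Let $\mf L\neq\mf G$ be of type $\dt B_2$, $\dt D_4$, $\dt E_6$ or $\dt E_7$, with $p=2,2,3,2$, and put $e=2,2,3,4$, respectively. Let $J$ be the set of nodes of the extended Dynkin diagram of $G$ whose marks are not divisible by $e$. One checks that $J$ has the type of $M$ given in \ref{Types}, and that it generates a sublattice of index $e$ in the root lattice of a conjugate of $L$.

Let $s'$ be the vertex of the fundamental alcove which belongs to a node with mark $e$. Its centraliser in that Levi subgroup has $J$ as a set of simple roots. The adjoint group of $L$ has only one semisimple class with a connected centraliser of this type, and $Z(L)=Z\cdot Z(G)$. So $s'$ is conjugate to some $s_0z$ with $z\in Z$, modulo $Z(G)$. Since $s'^e$ is central, we may replace $z$ by its $p$-part.

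Thus \emph{deleting a node with mark $e$ gives the diagram of $G(s)$ for some $s\in S_\jj$, and $M\subseteq G(s)$ is the Levi subgroup defined by $J$}.
\end{Par}

\begin{Par}\label{Gap}
The exceptional blocks with $\mf L$ not a torus and $\scW\cong W(\dt G_2)$ are the following. There are two in type $\dt E_6$, in any characteristic other than $3$, with Levi subgroup of type $2\dt A_2$. There are two in type $\dt E_8$ for $p=3$, with Levi subgroup of type $\dt E_6$.

Let $\rho$ be the reflection character of $\scW$, and let $\rho'$ be the other irreducible character of degree $2$. In all these blocks, Spaltenstein \cite{Sp} showed that $\{d(\rho),d(\rho')\}=\{3,4\}$, but he left the order open. In type $\dt E_8$, the classes with $d=3$ and $d=4$ are $\dt E_7+\dt A_1$ and $\dt E_7$. The next proof uses only this information and Corollary~\ref{Bound}.
\end{Par}

\begin{Cor}[Lusztig \cite{LuGen} for $\dt E_6$, Hetz \cite{Hetz} for $\dt E_8$]\label{LH}
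In all the blocks of \ref{Gap}, we have $d(\rho)=3$ and $d(\rho')=4$.
\end{Cor}

\begin{proof}
Begin with type $\dt E_6$ and $p=2$, where $s_0=1$. There is an involution $s\in Z$ with $G(s)$ of type $\dt A_5+\dt A_1$. The group $\scW_s$ is generated by two commuting reflections, whose product is $-1$. Its sign character belongs to the class of $G(s)$ containing $\cO_1$. This class has Jordan type $(3,3)$ in $\dt A_5$ and is trivial in $\dt A_1$, so $d_s(\sgn)=3+1=4$. Since $\rho'|_{\scW_s}=1+\sgn$, we get $d(\rho')\geqslant4$. This settles the case $p=2$.

Now take $s=1$, still with $p=2$. We get $d_1(\rho)\leqslant d(\rho)=3$. This settles type $\dt E_6$ in characteristic zero, where the correspondence depends neither on the field nor on $\ell$. Taking $s=1$ for $p\geqslant5$ then gives $d(\rho')\geqslant4$.

Finally, let $\mf G$ be of type $\dt E_8$ with $p=3$. By \ref{Diagram}, there is $s\in S_\jj$ with $G(s)$ of type $\dt E_6+\dt A_2$ and $M$ of type $2\dt A_2+\dt A_2$. The block of $G(s)$ is the product of one of the above blocks of $\dt E_6$ with a cuspidal pair on the regular class of $\dt A_2$. Hence $\scW_s=\scW$ and $d(\rho')\geqslant d_s(\rho')=4$.
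\end{proof}

\section{The proof of the main theorem}\label{SecPf}

\begin{Par}\label{Exact}
Call $(s,\psi)$ \emph{exact for $\phi$} if it satisfies the condition in Theorem~\ref{Main}(c). For such a choice, Theorem~\ref{Spec} shows that $\Psi(I_{s,\psi})$ is the sum of $I_\phi$ and of complexes with supports of smaller dimension. So $(\cO_\phi,\cE_\phi)$ is the reduction of $(\cC_{s,\psi},\cF_{s,\psi})$. In view of Theorem~\ref{Spec} and Corollary~\ref{Bound}, it therefore suffices to find an element $s_*$ for each block, and an exact $(s,\psi)$ for each $\phi$.

If $\mf L=\mf G$, Proposition~\ref{CuspLift} provides both. In general, once $s_*$ is known, we have $d_{s_*}(\phi)\leqslant d(\phi)$, and $(s_*,\phi)$ is exact when equality holds. In particular, \emph{if $d_{s_*}$ and $d$ take the same values with the same multiplicities, then $(s_*,\phi)$ is exact for every $\phi$}.
\end{Par}

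\begin{Par}
Suppose that $p$ is good. Then we can take $s_*=s_0=1$ in every block. The map $I_\phi\mapsto I_{1,\phi}$ is injective, as $\Psi$ is a left inverse. It goes from $\cN_{\mf G}$ to the set of elements of $\cN_G$ whose central character has order prime to $p$, and it does not increase $d$. By the classification of unipotent classes and their component groups in good characteristic (\cite{LieSei}, \cite[\S\S10--15]{LuIC}), these two sets have the same number of elements for each value of $d$. So the map preserves $d$, and the theorem holds.
\end{Par}

\begin{Par}\label{Symbols}
We turn to types $\dt B$, $\dt C$, $\dt D$ with $p=2$. Let $g\geqslant1$ and $x\geqslant0$ be integers, and let $N$ be large. For a bipartition $(\alpha,\beta)$, let $\Lambda_{g,x}(\alpha,\beta)$ be the array with the two rows
\[a_i=\alpha_i+x-g(i-1),\qquad b_i=\beta_i-g(i-1)\qquad(1\leqslant i\leqslant N).\]
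For an array $\Lambda$, let $\mu(\Lambda)$ be the sum, over all unordered pairs of positions, of the smaller of the two entries. The number
\[n_{g,x}(\alpha,\beta):=\mu(\Lambda_{g,x}(\alpha,\beta))-\mu(\Lambda_{g,x}(\varnothing,\varnothing))\]
does not depend on $N$.

Up to a translation, these arrays are the symbols of \cite[\S\S12--13]{LuIC} and \cite[\S\S1--4]{LuSp}. The description of the correspondence given there, with the formula for the dimension of a class in terms of its symbol, says that
\begin{equation}\label{dSymbol}
d((\alpha,\beta))=d(\cO_0)+n_{g,x}(\alpha,\beta).
\end{equation}
Here the Levi subgroup is the product of a torus of rank $m$ and the classical group obtained by putting $m=0$, and $(g,x)$ is as follows.
\[\begin{array}{c|c|c}
\text{characteristic}&\text{group}&(g,x)\\\hline
2&\mathrm{Sp}_{2t(t+1)+2m},\ \mathrm{SO}_{2t(t+1)+2m+1}&(4,\,4t+2)\\
2&\mathrm{SO}_{2t^2+2m}\ (t\text{ even})&(4,\,4t)\\
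0&\mathrm{Sp}_{t(t+1)+2m}&(2,\,2t+1)\\
0&\mathrm{SO}_{t^2+2m}&(2,\,2t)
\end{array}\]
The first two lines cover all blocks in characteristic $2$. The relative Weyl group is $W(\dt B_m)$ if $x>0$. It is $W(\dt D_m)$ if $x=0$, and then \eqref{dSymbol} applies to the constituents of $[\alpha,\beta]$. We need two elementary facts.
\begin{enumerate}
\item[(i)] We have $\mu(\Lambda+\Lambda')\geqslant\mu(\Lambda)+\mu(\Lambda')$. Equality holds unless two positions are strictly ordered in opposite ways by $\Lambda$ and $\Lambda'$, in which case the inequality is strict.
\item[(ii)] The character of $W(\dt B_{m_1+m_2})$ induced from $(\alpha^1,\beta^1)\boxtimes(\alpha^2,\beta^2)$ is the sum of $(\alpha^1+\alpha^2,\beta^1+\beta^2)$ and of characters with strictly larger $n_{g,x}$.
\end{enumerate}
Fact (i) is checked for each pair of positions. For (ii), the Littlewood--Richardson rule shows that the other constituents arise by moving boxes to lower rows of the two partitions. Such a move replaces two entries $z,z'$ with $z\geqslant z'+2$ by $z-1,z'+1$. This increases $\min(z,z')$, and does not decrease $\min(z,z'')+\min(z',z'')$ for any $z''$.
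\end{Par}

\begin{Par}
Fix a block in characteristic $2$, with parameters $(4,x)$ and $m$. Let $m=m_1+m_2$. Choose a $2$-element $z\in Z$ which acts by signs on the $m$ hyperbolic planes of the natural module. By \ref{Types}, we can do this so that, for $s=s_0z$, the group $G(s)$ is isogenous to a product of two classical groups, whose blocks have the parameters $(2,x_1),m_1$ and $(2,x_2),m_2$. Here $x_1+x_2=x$. More precisely, $x_1=x_2$ in types $\dt C$ and $\dt D$, while $(x_1,x_2)=(2t,2t+2)$ in type $\dt B$. The group $\scW_s$ is the standard product of the two relative Weyl groups. Taking $m_1=0$ gives $s_*$.

In types $\dt C$ and $\dt D$, put $f_1(z)=\lfloor z/2\rfloor$ for $z\in\Z$. In type $\dt B$, let $f_1$ take the values $0,0,0,1$ at $0,1,2,3$, and extend it by $f_1(z+4)=f_1(z)+2$. In all cases put $f_2(z)=z-f_1(z)$. Both functions are weakly increasing, and
\[f_r(0)=0,\qquad f_r(x)=x_r,\qquad f_r(z+4)=f_r(z)+2,\qquad f_r(z+3)>f_r(z).\]
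So, applied to each entry, $f_r$ turns $\Lambda_{4,x}(\alpha,\beta)$ into $\Lambda_{2,x_r}(\alpha^r,\beta^r)$ for some bipartition $(\alpha^r,\beta^r)$. We have $\alpha^1+\alpha^2=\alpha$ and $\beta^1+\beta^2=\beta$. We apply \ref{Symbols}(i) to these arrays and to those of the empty bipartition, and obtain
\[n_{4,x}(\alpha,\beta)=n_{2,x_1}(\alpha^1,\beta^1)+n_{2,x_2}(\alpha^2,\beta^2).\]
Let $m_r=|\alpha^r|+|\beta^r|$, and let $\psi=(\alpha^1,\beta^1)\boxtimes(\alpha^2,\beta^2)$. If $x_1>0$, then $(s,\psi)$ is exact for $(\alpha,\beta)$, by \eqref{dSymbol}, \ref{Symbols}(ii) and the equality $d(\cO_1)=d(\cO_0)$.

If $x_1=0$, we are in the principal block of type $\dt B$ (where $x=2$) or of type $\dt D$ (where $x=0$). Let $a_i,b_i$ be the entries of $\Lambda_{4,x}(\alpha,\beta)$. There are two cases.

Suppose first that $|a_i-b_i|\leqslant2$ for all $i$. For $i<i'$, every entry in column $i$ exceeds every entry in column $i'$ by at least $4(i'-i)-2\geqslant2(i'-i)$. So the two summands in
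\[\Lambda_{4,x}(\alpha,\beta)=\Lambda_{2,0}(\varnothing,\varnothing)+\Lambda_{2,x}(\alpha,\beta)\]
are nowhere oppositely ordered. The same holds for the empty bipartition. Hence $n_{4,x}(\alpha,\beta)=n_{2,x}(\alpha,\beta)$, and $(1,\phi)$ is exact. This covers the degenerate characters of type $\dt D$.

Suppose now that $|a_i-b_i|\geqslant3$ for some $i$. Then $f_r(a_i)\neq f_r(b_i)$ for both $r$. So $\alpha^r\neq\beta^r$ whenever $x_r=0$, and $\psi$ restricts to an irreducible character of $\scW_s$. Inducing this character to $W(\dt B_{m_1})\times W(\dt B_{m_2})$ gives $\psi$, together with the characters obtained by interchanging $\alpha^r$ and $\beta^r$ in the factors with $x_r=0$.

An interchange in just one factor makes the two arrays oppositely ordered in column $i$. By \ref{Symbols}(i) and (ii), it only contributes characters with larger $n_{4,x}$. In type $\dt B$ this proves exactness. In type $\dt D$, the part with least $n_{4,0}$ of the character induced to $W(\dt B_m)$ is $(\alpha,\beta)+(\beta,\alpha)$. This is induced from $\phi=[\alpha,\beta]$, so we have exactness here too.
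\end{Par}

\begin{Par}\label{Exc}
It remains to treat the exceptional groups in bad characteristic. For the principal block we take $s_*=1$. By \cite[\S15]{LuIC}, the other blocks with $\mf L\neq\mf G$ are those in Table~\ref{TblBlocks}. The element $s_*$ is $1$ if $\mf L$ is of type $2\dt A_2$ or $3\dt A_1$, and is otherwise given by \ref{Diagram}.

The last column lists the values of $d_{s_*}$ in characteristic zero, taken from \cite[10.3]{LuIC}, \cite[\S5]{LuSp} and \cite{Sp}. The blocks which occur in $\dt B_4$ and $\dt D_6$ are spin blocks. Their classes are the orthogonal partitions with distinct odd parts. The symbol $(*)$ stands for the list
\[0,1,2,3,3,4,5,5,6,6,7,7,8,9,9,12,12,13,15,15,16,20,21,28,36.\]

\begin{table}[htbp]
\centering
\begin{tabular}{c|c|c|c|c|c|l}
$\mf G$&$p$&$\mf L$&$\scW$&$M$&$G(s_*)$&values of $d_{s_*}$\\\hline
$\dt F_4$&2&$\dt B_2$&$\dt B_2$&$2\dt A_1$&$\dt B_4$&$0,2,3,3,8$\\
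$\dt E_6$&2&$\dt D_4$&$\dt A_2$&$4\dt A_1$&$\dt A_5+\dt A_1$&$0,2,6$\\
$\dt E_6$&2&$2\dt A_2$&$\dt G_2$&$2\dt A_2$&$\dt E_6$&$0,1,3,4,9,12$\\
$\dt E_7$&2&$\dt D_4$&$\dt B_3$&$4\dt A_1$&$\dt D_6+\dt A_1$&$0,1,2,3,4,6,6,7,12,15$\\
$\dt E_7$&3&$\dt E_6$&$\dt A_1$&$3\dt A_2$&$\dt A_5+\dt A_2$&$0,3$\\
$\dt E_7$&3&$3\dt A_1$&$\dt F_4$&$3\dt A_1$&$\dt E_7$&$(*)$\\
$\dt E_8$&3&$\dt E_6$&$\dt G_2$&$3\dt A_2$&$\dt E_6+\dt A_2$&$0,1,3,4,9,12$\\
$\dt E_8$&2&$\dt E_7$&$\dt A_1$&$2\dt A_3+\dt A_1$&$\dt A_7+\dt A_1$&$0,4$\\
$\dt E_8$&2&$\dt D_4$&$\dt F_4$&$4\dt A_1$&$\dt E_7+\dt A_1$&$(*)$
\end{tabular}
\medskip
\caption{Lifts with $\scW_{s_*}=\scW$}\label{TblBlocks}
\end{table}

In every line but the last, the classes of the block in characteristic $p$ have the same list of $d$-values \cite{Sp}. The ambiguity in \ref{Gap} does not affect these lists. So \ref{Exact} applies. In the last line, the list in characteristic $2$ is obtained from $(*)$ by replacing one copy each of $5,9,13,21$ by $7,10,14,24$.
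\end{Par}

\begin{Par}
We are left with this last block and with the principal blocks. We shall show that each $\phi$ with $d(\phi)>d_{s_*}(\phi)$ satisfies
\begin{equation}\label{jind}
\phi=j(\psi)\quad\text{and}\quad d_s(\psi)=d(\phi)\qquad\text{for some }(s,\psi).
\end{equation}
In Table~\ref{TblJumps}, $\phi_{a,b}$ denotes a character of degree $a$ and $b$-invariant $b$. Where there are two such characters, the value $d_{s_*}(\phi)$ singles out one of them. In each line we have $\phi=j(\psi)$; see \cite{Alvis}. In the first five lines, $\phi$ is the Macdonald character of a subsystem of type $4\dt A_1$, $\dt D_4$, $7\dt A_1$, $8\dt A_1$ and $\dt D_4+4\dt A_1$, respectively.

\begin{table}[htbp]
\centering
\begin{tabular}{c|c|c|c|c|c|c}
$\mf G$&$\mf L$&$\phi$&$d_{s_*}(\phi)$&$G(s)$&$\psi$&$d_s(\psi)$\\\hline
$\dt F_4$&$\mf T$&$\phi_{2,4}$&1&$\dt B_4$&$(22,\varnothing)$&2\\
$\dt F_4$&$\mf T$&$\phi_{1,12}$&4&$\dt B_4$&$(1111,\varnothing)$&9\\
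$\dt E_7$&$\mf T$&$\phi_{15,7}$&5&$\dt D_6+\dt A_1$&$[33,\varnothing]\boxtimes\sgn$&6\\
$\dt E_8$&$\mf T$&$\phi_{50,8}$&5&$\dt D_8$&$[44,\varnothing]$&6\\
$\dt E_8$&$\mf T$&$\phi_{700,16}$&14&$\dt D_8$&$[3311,\varnothing]$&15\\\hline
$\dt E_8$&$\dt D_4$&$\phi_{2,4}$&5&$\dt D_8$&$(22,\varnothing)$&7\\
$\dt E_8$&$\dt D_4$&$\phi_{4,8}$&9&$\dt D_8$&$(\varnothing,22)$&10\\
$\dt E_8$&$\dt D_4$&$\phi_{4,7}$&13&$\dt D_8$&$(111,1)$&14\\
$\dt E_8$&$\dt D_4$&$\phi_{1,12}$&21&$\dt D_8$&$(1111,\varnothing)$&24
\end{tabular}
\medskip
\caption{Further lifts for $p=2$}\label{TblJumps}
\end{table}

Consider first a principal block. Comparing the tables in \cite{Sp} for characteristic $p$ and characteristic zero, one finds sixteen characters with $d(\phi)>d_1(\phi)$.

Eleven of them have a trivial local system $\cE_\phi$; they are listed in \cite[1.5(k)]{LuConj}. For these we use Lusztig's theorem (\cite[1.4]{LuUni}, \cite[1.5, 2.5]{LuConj}). It says that each $\rho_{\cO}$ in characteristic $p$ is $j(\psi)$, where $\psi$ is attached to a trivial local system for the centraliser in $G$ of some $p$-element $s$. Then $d_s(\psi)=b_\psi=b_\phi=d(\phi)$.

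The other five occur for $p=2$ and form the upper part of Table~\ref{TblJumps}. The last column is computed from \eqref{dSymbol}, and it agrees with the value of $d(\phi)$ in \cite{Sp}. So \eqref{jind} holds for the principal blocks.

Now consider the block with $\mf G$ of type $\dt E_8$ and $\mf L$ of type $\dt D_4$. By \ref{Diagram}, there is $s\in S_\jj$ with $G(s)$ of type $\dt D_8$. Its block is a spin block, and $\scW_s=W(\dt B_4)\subseteq W(\dt F_4)$. The reflections of $\scW_s$ which change a sign lie in the class of those reflections of $\scW$ which come from roots of $G$ orthogonal to $L$.

By \cite[\S5]{LuSp}, the four characters $\psi$ in the lower part of Table~\ref{TblJumps} belong to the Jordan types
\[(7,4,4,1),\qquad(5,4,4,3),\qquad(4,4,3,2,2,1),\qquad(3,2^6,1).\]
This gives the last column. By Corollary~\ref{Bound}, we have $d(\phi)\geqslant d_s(\psi)$ for these four characters, and $d(\phi)\geqslant d_{s_*}(\phi)$ for the other $21$. By \ref{Exc}, these $25$ lower bounds form exactly the list of values of $d$. So all of them are equalities, and \eqref{jind} holds here as well.

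Finally, each $(s,\psi)$ found for \eqref{jind} is exact. Indeed, $\phi$ occurs once in $\Ind\psi$. Any other constituent $\phi'$ has $b_{\phi'}>b_\phi$ and $d(\phi')\geqslant d(\phi)$. If $d(\phi')=d(\phi)$, then $\cO_{\phi'}=\cO_\phi$ by Corollary~\ref{Bound}(b). But in each of the twenty cases, the tables in \cite{Sp} show that no character of the block attached to $\cO_\phi$ has a larger $b$-invariant than $\phi$. This completes the proof of Theorem~\ref{Main}.\qed
\end{Par}

\begin{Cor}\label{AllLift}
Let $G_R$ be any split reductive group. Every $(\cO,\cE)\in\cN_{\mf G}$ is the reduction of a pair $(\cC,\cF)$ for $G$ with $\dim\cC=\dim\cO$.
\end{Cor}

\begin{proof}
For a semisimple, simply connected group, this follows from Theorem~\ref{Main}(c) by taking products. In general, let $\pi\colon G'_R\to G_R$ be the simply connected cover of the derived group. It is finite, and it induces a homeomorphism of the unipotent varieties over $k$.

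Lift the inverse image of $(\cO,\cE)$ to a pair $(\cC',\cF')$ for $G'$. By \eqref{Central}, the group $\pi^{-1}(Z(G)^\circ)$ acts trivially on $\cF'$. So $\pi_*\cF'$ is a $G$-equivariant local system on $\cC=\pi(\cC')$. Since $\Psi$ commutes with $\pi_*$, its reduction is $\cE$. As $\cE$ is irreducible, it is the reduction of one irreducible summand $\cF$ of $\pi_*\cF'$.
\end{proof}

\begin{Rem}
(a) Table~\ref{TblJumps} shows that the maximum in Theorem~\ref{Main}(b) cannot always be taken at $s_*$. For those characters, $\Psi(I_{s_*,\phi})$ is still simple, but its support is strictly smaller than $\cC_{s_*,\phi}^\flat$.

(b) The statement of Theorem~\ref{Main} makes no reference to the type of $\mf G$. We do not know a proof of the existence of exact pairs which avoids the classification.
\end{Rem}

\end{document}
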